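\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{define}{Definition}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\nne}{\textsc{nne}}

\title{Optimally Robust Allocations with Diversity Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When one agent adds a diversity constraint to an allocation of divisible items, the other agents can lose value. Shen, Gelauff, Goel, Korolova and Munagala showed that under the Nash Welfare rule each of them keeps at least $1/4$ of her value, and that no Pareto-optimal rule obeying the Pigou-Dalton principle can promise more than $1/2$. We close this gap. Nash Welfare guarantees exactly $2-\sqrt3$, and {\em no} Pareto-optimal rule obeying the Pigou-Dalton principle guarantees more, whether or not it is anonymous, continuous, or the maximizer of an objective. When $k$ agents add constraints, the optimal factor is $k+1-\sqrt{k(k+2)}$, and Nash Welfare again attains it. We also compute the exact factor of every rule that maximizes a sum of a differentiable, increasing, concave function of the values, and show that Nash Welfare is the only optimal one. Finally, if the remaining agents have no constraints of their own, the factor of Nash Welfare rises to $1/(k+1)$, which is optimal in that setting.
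\end{abstract}

\section{Introduction}
A platform that divides ad slots, workers or machines among its clients must choose an allocation rule. The usual requirements are that the rule waste nothing (Pareto-optimality) and that it favor transfers of value from better-off to worse-off agents (the Pigou-Dalton principle)~\cite{Moulin}. Many rules meet both. They include the {\em welfarist} rules, which maximize $\sum_i f(V_i)$ for an increasing concave function $f$ of the agents' values $V_i$, and in particular the {\em Nash Welfare} (NW) rule $f=\ln$~\cite{Nash,EG}. This paper is about a criterion that separates these rules.

\subsection{Diversity and Externality}
Clients often care about the composition of what they receive. An advertiser may, for instance, want her audience split between two groups in a fixed ratio. Shen, Gelauff, Goel, Korolova and Munagala~\cite{SGGKM} modeled such a wish as a convex constraint on the agent's bundle, and asked how much it can cost everybody else. They call a rule $q$-\nne{} (for {\em non-negative externality}) if, whenever an agent adds a constraint, every other agent keeps at least a $q$ fraction of her value.

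They showed that most welfarist rules have no positive guarantee, while NW is $\frac14$-\nne{} whatever constraints the other agents already have. They also showed that Pareto-optimality and the Pigou-Dalton principle rule out $q>\frac12$. For $k$ agents adding constraints together, their bounds are $\frac1{2(k+1)}$ and $\frac1{k+1}$, and they list tightening the bounds as an open question. We know of no later improvement. Two things are undetermined: the true guarantee of NW, and whether some other rule is more robust.

\subsection{Our Results}
We settle both, for every $k$. The optimal guarantee is
\[
\varphi(k)=k+1-\sqrt{k(k+2)},\qquad\text{so that}\quad \varphi(1)=2-\sqrt3\approx 0.268 .
\]
{\em Our main result is that no rule satisfying Pareto-optimality and the Pigou-Dalton principle does better than $\varphi(k)$} (Theorem~\ref{thm:lb}), {\em and that NW achieves it} (Theorem~\ref{thm:nw}). For NW we also find the exact guarantee for each number of agents.

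The guarantee for NW comes from a sharper use of two inequalities in~\cite{SGGKM}. The impossibility is the harder half. An arbitrary rule can rearrange the entire allocation when a single report changes, so as to shield whichever agent is threatened. We therefore place many small gadgets in one market and follow the rule along an adaptively chosen sequence of instances. At each step the rule must either violate the guarantee or make some agent poorer, and it cannot do the latter for long.

In Section~\ref{sec:welf}, the same gadget gives an exact formula for the guarantee of each differentiable welfarist rule (Theorem~\ref{thm:welf}). It follows that NW is the unique optimum among them, and that the monotonicity hypothesis in the positive result of~\cite{SGGKM} is unnecessary (Corollary~\ref{cor:delta}).

The lower bounds of~\cite{SGGKM} start from instances with no constraints, whereas ours uses agents who are already constrained. This difference is essential. If the agents who do not change their reports are all unconstrained, NW guarantees $\frac1{k+1}$ (Theorem~\ref{thm:lin}), matching their bound. So NW is exactly optimal in both settings.

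\subsection{Related Work}
\paragraph{Incentive Ratios.} A large literature bounds what an agent can {\em gain} by changing her report. For NW and the associated Fisher markets the factor is $2$ in several models~\cite{CDTZZ,BTWY}, and Huang et al.~\cite{HTYZ} show that a member of a coalition of size $k$ can gain a factor of $k+1$. In budget division, Aziz, Lederer and Vollen~\cite{ALV} prove the factor $2$ for concave utilities and show that it is optimal within three classes of rules. The corresponding notion in~\cite{SGGKM} is {\em monotonicity}, for which that paper already has tight bounds. We study what the {\em other} agents lose. The proof of Theorem~\ref{thm:lin} tracks spending on a set of items whose prices move together, in the style of~\cite{CDTZZ,HTYZ}.

\paragraph{Changes in the Population.} Bargaining theory asks how much an agent's utility can change when others arrive or leave; see the guarantee and opportunity structures of Thomson and Lensberg~\cite{TL}. With additive valuations and no constraints, a departure never hurts anyone under NW~\cite{SS}. This fails in matching markets, where Abebe et al.~\cite{ACGH} study approximate versions. Cole, Gkatzelis and Goel~\cite{CGG} show that one agent's presence lowers the {\em product} of the others' values under NW by a factor of at most $e$. In our problem the population is fixed. An agent who adds a constraint both gives up some items and claims others, and in the worst case both effects hurt the same agent.

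\section{The Allocation Model}
We use the model of~\cite{SGGKM}; result numbers refer to the arXiv version of that paper. There are $n$ agents and finitely many divisible items. We allow arbitrary positive supplies, since rescaling reduces them to unit supplies. Agent $i$ has value $V_i=\sum_j v_{ij}x_{ij}$ for a bundle $\vec x_i\ge\vec 0$, where $v_{ij}\ge0$.

\subsection{Diversity Constraints}
Agent $i$ requires $\vec x_i\in\P_i$, where $\P_i$ is a closed convex set containing $\vec 0$. She is {\em unconstrained} if $\P_i$ contains all bundles. A requirement $x_{ib}=\lambda x_{ia}$ on two items $a,b$ is a {\em proportionality constraint}. An allocation is feasible if it respects the supplies and all the sets $\P_i$. The feasible value vectors form a compact convex set. Any coordinate of such a vector can be lowered, by scaling down that agent's bundle.

\subsection{Allocation Rules}
An {\em allocation rule} is any map from instances to feasible allocations. We consider two conditions on the value vector $\vec V$ that it outputs.
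\begin{description}
\item[Pareto-optimality (PO).] No feasible $\vec W\ne\vec V$ has $\vec W\ge\vec V$.
\item[Pigou-Dalton Principle (PD).] There is no feasible $\vec W$ that differs from $\vec V$ only at two agents $i,j$ and has $V_j<W_j\le W_i<V_i$ and $W_i+W_j>V_i+V_j$.
\end{description}
Thus (PD) only forbids passing up a transfer from a richer to a poorer agent in which the poorer one gains strictly more than the richer one loses. In~\cite{SGGKM} the principle says that the rule weakly prefers equalizing transfers that preserve the sum. Together with (PO), that implies our version. Indeed, given $\vec W$ as above, lowering $W_j$ to $V_j+V_i-W_i$ yields a feasible sum-preserving transfer, which is weakly preferred to $\vec V$ and yet Pareto dominated by $\vec W$. Our impossibility result therefore covers their class of rules.

A {\em welfarist} rule maximizes $\sum_i f(V_i)$, breaking ties arbitrarily. We assume that $f$ is concave and differentiable on $(0,\infty)$ with $f'>0$, and set $f(0)=f(0^+)\in[-\infty,\infty)$. An agent whose value is zero in every feasible allocation is {\em null}, and is left out of the sum. These rules satisfy (PO) and (PD). If $f(0)=-\infty$, as for NW, then every non-null agent has positive value in the optimum $\vec V$, and first-order optimality gives
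\begin{equation}\label{eq:grad}
\sum_{i\text{ non-null}} f'(V_i)\,(W_i-V_i)\le 0\qquad\text{for every feasible }\vec W .
\end{equation}

\subsection{Robustness}
Suppose that a set $S$ of $k\ge1$ unconstrained agents add constraints, while all other agents keep the constraints they have. Let $\vec A$ and $\vec B$ be the value vectors that the rule outputs before and after the change.

\begin{define}[\cite{SGGKM}]
A rule is {\em $q$-\nne{} for $k$ agents} if $B_\ell\ge qA_\ell$ for every such change and every $\ell\notin S$.
\end{define}

For $s>0$, let $\varphi(s)=s+1-\sqrt{s(s+2)}$. This is the smaller root of $q+1/q=2s+2$. It is strictly decreasing in $s$, and for $r\ge1$,
\begin{equation}\label{eq:phi}
\frac{(r-1)^2}{r}\le 2s\quad\Longleftrightarrow\quad r\le\frac1{\varphi(s)},
\end{equation}
with equality on one side exactly when there is equality on the other.

\paragraph{Summary of Results.} The table lists the largest valid $q$. In it, $g(y)=yf'(y)$ and $\delta=\inf g/\sup g$.
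\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\toprule
 & Range in~\cite{SGGKM} & Exact value\\
\midrule
Best rule with (PO) and (PD) & $[\frac1{2k+2},\frac1{k+1}]$ & $\varphi(k)$\\
NW & $[\frac1{2k+2},\frac1{k+1}]$ & $\varphi(k)$\\
NW, agents outside $S$ unconstrained & $[\frac1{2k+2},\frac1{k+1}]$ & $\frac1{k+1}$\\
Welfarist, $g$ non-increasing, $\delta>0$ & $[\frac{\delta}{2k+1+\delta},\delta]$ & $\varphi(k/\delta)$\\
\bottomrule
\end{tabular}
\end{center}

\section{The Optimal Non-negative Externality (\nne) Guarantee}
We first prove the impossibility result, and then show that NW matches it.

\subsection{An Impossibility Result}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Let $k\ge1$ and $q>\varphi(k)$. No allocation rule satisfying (PO) and (PD) is $q$-\nne{} for $k$ agents. This holds even if the agent who is hurt is unconstrained and each agent in $S$ adds a single proportionality constraint.
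\end{theorem}

The proof uses a gadget in which $k$ {\em switchers} can hurt one {\em victim}. Many gadgets are linked through a common population of {\em traders}.

\paragraph{Gadgets.} A gadget has parameters $A>B>0$ and $0\le w_A<w_B$ for its victim, and $A'\ge0$, $B'>0$ and $0<\pi_A<\pi_B$ for its switchers. The capital letters are target values before and after the change, and $w$ and $\pi$ are the corresponding marginal costs. We require
\begin{equation}\label{eq:adm}
(w_B-w_A)(A-B)\le k\bigl(\pi_AA'+(\pi_B-\pi_A)B'\bigr).
\end{equation}
Put $d=w_B-w_A$ and $\sigma=dA+k\pi_BB'$. The gadget has three items $a,b,e$, with supplies $\sigma+k\pi_AA'$, $\sigma$ and $A$ respectively. The victim is unconstrained and has value $x_e$. Each switcher has value $x_a/\pi_A$. When the gadget is {\em off}, the switchers are unconstrained. When it is {\em on}, each of them requires $x_b=(\pi_B/\pi_A)\,x_a$.

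\paragraph{Markets.} A market consists of finitely many gadgets with disjoint items and agents, one further item $0$ of supply $Z>0$, and a non-empty set of traders. Each trader requires $x_a=x_b+d\,x_e$ for every gadget. Her {\em income} is
\[
x_0+\sum_{\text{gadgets}}(x_b+w_Bx_e).
\]
She has a {\em price} $c>0$, and her value is her income divided by $c$. Traders differ only in their prices.

In words, a trader earns $1$ from a unit of $b$ together with a unit of $a$, and earns $w_B$ from a unit of $e$ together with $d$ units of $a$. Turning a gadget on makes the switchers release $a$ and claim $b$. Both moves push the traders toward the victim's item $e$.

We now describe the feasible value vectors. Consider a gadget in which the victim has value $u$ and the switchers have total value $U$. Let $\chi=1$ if the gadget is on and $\chi=0$ otherwise. After these agents take what they need, the leftovers are
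\[
\bar e=A-u,\qquad \bar a=\sigma+\pi_A(kA'-U),\qquad \bar b=\sigma-\chi\pi_BU .
\]
If these are non-negative, the most income that the traders can earn from them is the {\em yield}
\[
\Phi=\max\{z+w_By:\ 0\le y\le\bar e,\ \ 0\le z\le\bar b,\ \ z+dy\le\bar a\}.
\]
Since $w_B\ge d$, it is optimal to take $y$ as large as possible. Hence
\begin{equation}\label{eq:yield}
\Phi=\begin{cases} w_B\bar e+\min(\bar b,\ \bar a-d\bar e)&\text{if }\bar a\ge d\bar e,\\ w_B\bar a/d&\text{if }\bar a<d\bar e.\end{cases}
\end{equation}
All traders have the same homogeneous linear constraints, so their bundles can be pooled, and a pooled bundle can be split among them in any proportions. Therefore a non-negative value vector is feasible if and only if all leftovers are non-negative and the traders' total income is at most $Z+\sum_{\text{gadgets}}\Phi$. Under (PO) this bound is attained, so
\begin{equation}\label{eq:income}
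Z\le\text{total income}\le Z+\Gamma,\qquad\text{where}\quad\Gamma=\sum_{\text{gadgets}}(\sigma+w_BA).
\end{equation}
Note that $\Gamma$ does not depend on $Z$, on the traders, or on which gadgets are on.

Say that an agent of a gadget can be {\em raised at cost $c$} if, for all small $\tau>0$, adding $\tau$ to her value keeps the leftovers non-negative and decreases the yield by at most $c\tau$. Say that she can be {\em lowered with refund $c$} if, for all small $\tau>0$, subtracting $\tau$ from her value increases the yield by at least $c\tau$.

\begin{lemma}\label{lem:moves}
Fix a feasible value vector and a gadget whose victim has value $u$.
\begin{enumerate}
\item[(a)] If the gadget is off and $u<A$, then the victim can be raised at cost $w_A$, or some switcher with value below $A'$ can be raised at cost $\pi_A$.
\item[(b)] If the gadget is on and $u>B$, then the victim can be lowered with refund $w_B$, or some switcher with value below $B'$ can be raised at cost $\pi_B$.
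\end{enumerate}
\end{lemma}
\begin{proof}
Let
\[
\Delta=\bar a-d\bar e-\bar b=k\pi_AA'-d(A-u)+(\chi\pi_B-\pi_A)U .
\]

(a) Here $\chi=0$ and $\bar e>0$. If $\Delta<0$, then Eq~(\ref{eq:yield}) gives $\Phi=\min(w_A\bar e+\bar a,\ w_B\bar a/d)$, and this formula remains valid after a small increase in $u$. So the victim can be raised at cost $w_A$.

If $\Delta\ge0$, then $\pi_A(kA'-U)\ge d(A-u)>0$, so some switcher has value below $A'$. Also $\bar a-d\bar e\ge\bar b=\sigma>0$. A small increase in her value therefore keeps us in the first case of Eq~(\ref{eq:yield}), and she can be raised at cost $\pi_A$.

(b) Here $\chi=1$. If $\Delta>0$, then $\Phi=w_B\bar e+\bar b$, and this remains valid after a small decrease in $u$. So the victim can be lowered with refund $w_B$.

If $\Delta\le0$, then Eq~(\ref{eq:adm}) gives
\[
(\pi_B-\pi_A)U\le d(A-u)-k\pi_AA'<d(A-B)-k\pi_AA'\le k(\pi_B-\pi_A)B' .
\]
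Thus $U<kB'$, and some switcher has value below $B'$. By the choice of $\sigma$, we have $\bar b=\sigma-\pi_BU>0$ and $\bar a-d\bar e\ge\sigma-\pi_AU-dA>0$. Adding a small $\tau$ to her value keeps both quantities positive and decreases each by at most $\pi_B\tau$. By Eq~(\ref{eq:yield}), she can be raised at cost $\pi_B$.
\end{proof}

Under (PO) and (PD), the values of the traders now control the value of the victim.

\begin{lemma}\label{lem:pin}
Fix a value vector satisfying (PO) and (PD), and a gadget whose victim has value $u$.
\begin{enumerate}
\item[(a)] Let the gadget be off. Suppose that $w_A=0$ or some trader of price above $w_A$ has value at least $A$. Suppose also that $A'=0$ or some trader of price above $\pi_A$ has value at least $A'$. Then $u\ge A$.
\item[(b)] Let the gadget be on. Suppose that some trader of price below $w_B$ has value at most $B$, and some trader of price above $\pi_B$ has value at least $B'$. Then $u\le B$.
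\end{enumerate}
\end{lemma}
\begin{proof}
By (PO), no agent can be raised at cost $0$. Suppose agent $i$ can be raised at cost $c>0$, and trader $j$ has price $c_j>c$. Then $V_j\le V_i$. Otherwise, for small $\tau$, we could add $\tau$ to $V_i$ and subtract $c\tau/c_j<\tau$ from $V_j$, contrary to (PD).

Similarly, suppose the victim can be lowered with refund $w_B$, and trader $j$ has price $c_j<w_B$. Then $V_j\ge u$. Otherwise we could subtract $\tau$ from $u$ and add $w_B\tau/c_j>\tau$ to $V_j$.

Under the hypotheses of (a), these facts exclude both alternatives of Lemma~\ref{lem:moves}(a), so $u\ge A$. Under the hypotheses of (b), if $u>B$ they exclude both alternatives of Lemma~\ref{lem:moves}(b), so $u\le B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Suppose that a rule satisfies (PO) and (PD) and is $q$-\nne{} for $k$ agents, where $\varphi(k)<q\le1$.

\paragraph{Parameters.} By Eq~(\ref{eq:phi}), there is $\rho>1/q$ with $(\rho-1)^2/\rho<2k$. Choose $\theta\in(0,1)$ close enough to $1$, and an integer $L\ge1$ large enough, that
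\begin{equation}\label{eq:par}
\theta\rho>\frac1q\qquad\text{and}\qquad\Bigl(\frac1\theta-\frac\theta\rho\Bigr)(\theta\rho-1)\le k\theta^2\bigl(2-\rho^{-L}\bigr).
\end{equation}
Next choose an integer $T\ge1$ with
\begin{equation}\label{eq:T}
16(\rho-1)(T+L+1)\,\theta^T\le k .
\end{equation}
Let $J=\{-T,\dots,L\}$ and $\mu=1/(2|J|)$. We call the elements of $J$ {\em rungs}.

\paragraph{The Market.} There is a gadget $G(t,j)$ for all integers $0\le t<T$ and $-t\le j\le L$, and a gadget $H(j,j')$ for all $j,j'\in J$. Their parameters are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccccccc}
\toprule
 & $A$ & $B$ & $w_A$ & $w_B$ & $A'$ & $B'$ & $\pi_A$ & $\pi_B$\\
\midrule
$G(t,j)$ & $\theta^{t+1}\rho^{1-j}$ & $\theta^t\rho^{-j}$ & $\theta\rho^{j-1}$ & $\rho^j/\theta$ & $\theta^{t+1}$ & $\theta^{t+1}\rho^{-L}$ & $\theta$ & $\theta\rho^L$\\
$H(j,j')$ & $\theta^T\rho^{1-j}$ & $\theta^T\rho^{-j}$ & $0$ & $2\rho^j$ & $0$ & $\mu\rho^{-j'}$ & $\rho^{j'}/4$ & $\rho^{j'}/2$\\
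\bottomrule
\end{tabular}
\end{center}
For $G(t,j)$, condition~(\ref{eq:adm}) is the second inequality of Eq~(\ref{eq:par}) multiplied by $\theta^t$. For $H(j,j')$ it reads $2(\rho-1)\theta^T\le k\mu/4$, which is Eq~(\ref{eq:T}). Every gadget has $B<qA$.

Take an integer $N\ge2\Gamma$, let $Z=N/2$, and put $N$ traders of price $\rho^j$ on each rung $j\in J$.

A {\em state} specifies which gadgets are on. Each state is an instance, and values in a state are those chosen by the rule. By Eq~(\ref{eq:income}), the total income in any state lies between $N/2$ and $N$. So in every state, some trader on rung $0$ has income at most $1$, and some trader has income at least $\mu$.

Turning one gadget on amounts to $k$ unconstrained agents each adding a proportionality constraint. Since the rule is $q$-\nne{} and $B<qA$, we have the following.
\begin{quote}
$(*)$ If two states differ in just one gadget, its victim cannot have value at least $A$ in the state where it is off and at most $B$ in the state where it is on.
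\end{quote}

\paragraph{The Descent.} Call a state {\em $t$-low} if some trader on a rung $j\ge-t$ has income at most $\theta^t$. We claim that for each $t\in\{0,\dots,T\}$ there is a $t$-low state in which all gadgets $G(t',\cdot)$ with $t'\ge t$, and all gadgets $H(\cdot,\cdot)$, are on.

For $t=0$, turn every gadget on. Now let $\Sigma$ be such a state for some $t<T$. If $\Sigma$ is $(t+1)$-low, it also serves for $t+1$, so assume it is not. Let $j\ge-t$ be the rung of a trader with income at most $\theta^t$, and consider the gadget $G(t,j)$, which is on. That trader has price $\rho^j<w_B$ and value at most $\theta^t\rho^{-j}=B$. The traders on rung $L$ have price $\rho^L>\pi_B$. As $\Sigma$ is not $(t+1)$-low, their values exceed $\theta^{t+1}\rho^{-L}=B'$. By Lemma~\ref{lem:pin}(b), the victim has value at most $B$ in $\Sigma$.

Let $\Sigma'$ be obtained from $\Sigma$ by turning $G(t,j)$ off, and suppose $\Sigma'$ is not $(t+1)$-low. The rung $j-1$ exists, since $j-1\ge-(t+1)\ge-T$. Its traders have price $\rho^{j-1}>w_A$ and values above $\theta^{t+1}\rho^{1-j}=A$ in $\Sigma'$. The traders on rung $0$ have price $1>\pi_A$ and values above $\theta^{t+1}=A'$. By Lemma~\ref{lem:pin}(a), the victim has value at least $A$ in $\Sigma'$, contrary to $(*)$. Hence $\Sigma'$ is $(t+1)$-low, and the claim follows by induction.

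\paragraph{The Last Step.} Take a $T$-low state in which all gadgets $H(\cdot,\cdot)$ are on. Some trader, on rung $j$ say, has income at most $\theta^T$, and some trader, on rung $j'$ say, has income at least $\mu$. Consider $H(j,j')$. The first trader has price $\rho^j<w_B$ and value at most $B$. The second has price $\rho^{j'}>\pi_B$ and value at least $B'$. By Lemma~\ref{lem:pin}(b), the victim has value at most $B$. Now turn $H(j,j')$ off. Since $w_A=A'=0$, Lemma~\ref{lem:pin}(a) gives the victim value at least $A$. This contradicts $(*)$.
\end{proof}

\subsection{The Exact Externality of Nash Welfare}
We now show that NW meets the bound of Theorem~\ref{thm:lb}. The two applications of Eq~(\ref{eq:grad}) below are those of~\cite[Theorem 2]{SGGKM}. The improvement comes from keeping a term that is discarded there.

\begin{theorem}\label{thm:nw}
On instances with $n\ge k+1$ agents, NW is $q$-\nne{} for $k$ agents if and only if
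\[
q\le\varphi\Bigl(k-\frac{k(k+2)}{2n}\Bigr).
\]
In particular, NW is $\varphi(k)$-\nne{} for $k$ agents on all instances.
\end{theorem}
\begin{proof}
For $j\notin S$, let $r_j=A_j/B_j$, and put $r_j=1$ if $j$ is null. The new allocation was feasible before the change. The old allocation is feasible after the change once the bundles of $S$ are emptied. Applying Eq~(\ref{eq:grad}) at $\vec A$ and at $\vec B$ gives
\begin{equation}\label{eq:two}
\sum_{j\notin S}\frac1{r_j}\le n\qquad\text{and}\qquad\sum_{j\notin S}r_j\le n .
\end{equation}
Fix $\ell\notin S$, and write $r=r_\ell$ and $h=n-k-1$. By the Cauchy--Schwarz inequality over the $h$ agents outside $S\cup\{\ell\}$,
\begin{equation}\label{eq:cs}
(n-r)\Bigl(n-\frac1r\Bigr)\ge\Bigl(\sum_{j\notin S\cup\{\ell\}}r_j\Bigr)\Bigl(\sum_{j\notin S\cup\{\ell\}}\frac1{r_j}\Bigr)\ge h^2 .
\end{equation}
This rearranges to $(r-1)^2/r\le2k-k(k+2)/n$, and Eq~(\ref{eq:phi}) gives the guarantee.

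\paragraph{Tightness.} Let $r>1$ satisfy $(n-r)(n-1/r)=h^2$. If $h=0$ then $r=n$. If $h>0$, put $\lambda=(n-r)/h>0$, so that $r+h\lambda=n$ and $1/r+h/\lambda=n$. There are two items $a,b$, each of supply $n$, and every agent has value $x_a$. Agent $\ell$ requires $x_b=rx_a$, and $h$ further agents require $x_b=\lambda x_a$. The $k$ agents of $S$ are unconstrained. The values sum to at most $n$, and the all-ones vector is feasible. Hence $A_\ell=1$.

Now let each agent of $S$ require $x_a=\epsilon x_b$. Every agent's value is then a fixed multiple of her amount $y_i$ of item $b$, so NW maximizes $\prod_i y_i$. Setting all $y_i=n/(n+k\epsilon)$ is feasible, so the optimal product tends to $1$ as $\epsilon\to0$. Since $\sum_i y_i\le n$, compactness and the equality case of the AM--GM inequality show that $y_\ell\to1$. Hence $B_\ell=y_\ell/r\to1/r$.
\end{proof}

\paragraph{Observations and Extensions.} The inequalities~(\ref{eq:two}) use only that the agents outside $S$ keep their reports. They continue to hold for non-negative continuous concave valuations, and when the agents in $S$ change their valuations and constraints arbitrarily. So no change by $k$ agents moves another agent's value, in either direction, by a factor larger than $1/\varphi(k)$. Adding the two inequalities gives $\sum_{j\notin S}(r_j-1)^2/r_j\le2k$, so only a few agents can be affected substantially.

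The guarantee is better when nobody else is constrained.

\begin{theorem}\label{thm:lin}
If valuations are linear and every agent outside $S$ is unconstrained, then NW gives $B_\ell\ge A_\ell/(k+1)$ for all $\ell\notin S$.
\end{theorem}
\begin{proof}
Rescale to unit supplies. Let $\vec x$ and $\vec y$ be the allocations before and after the change, and let $O$ be the set of non-null agents outside $S$, which we may assume is non-empty. Let $r=\max_{i\in O}A_i/B_i$, and let $R\subseteq O$ be the set of agents attaining this maximum. Let $I$ be the set of items $j$ with $v_{ij}x_{ij}>0$ for some $i\in R$. Put $p_j=\max_{i\in O}v_{ij}/B_i$.

Take $j\in I$, an agent $i\in R$ with $v_{ij}x_{ij}>0$, and any $i'\in O\setminus R$. Both agents are unconstrained, so item $j$ can be moved between them. The optimality of $\vec x$ gives $v_{i'j}/A_{i'}\le v_{ij}/A_i$. As $A_{i'}/B_{i'}<A_i/B_i$, it follows that $v_{i'j}/B_{i'}<v_{ij}/B_i$. The optimality of $\vec y$ then gives $y_{i'j}=0$. Therefore
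\[
\sum_{j\notin I}p_j\ge\sum_{i'\in O\setminus R}\sum_j\frac{v_{i'j}y_{i'j}}{B_{i'}}=|O|-|R|,
\qquad
\sum_{j\in I}p_j\ge\sum_{i\in R}\sum_j\frac{v_{ij}x_{ij}}{B_i}=r|R| .
\]
Apply Eq~(\ref{eq:grad}) at $\vec B$ to the allocation that gives each item $j$ wholly to an agent of $O$ attaining $p_j$. This yields $\sum_jp_j\le|O|+k$. Hence $(r-1)|R|\le k$, and $r\le k+1$.
\end{proof}

This is best possible. By~\cite[Corollary 4]{SGGKM}, no anonymous, Pareto-optimal rule obeying the Pigou-Dalton principle (as stated there) guarantees more than $\frac1{k+1}$, even when all agents start unconstrained.

\section{The Externality of General Welfarist Rules}\label{sec:welf}
We now compute the guarantee of an arbitrary welfarist rule $f$. For $A,B>0$, let
\[
\psi(A,B)=\bigl(f'(B)-f'(A)\bigr)(A-B),
\]
which is non-negative by concavity. Define
\begin{align*}
\kappa&=\sup_{0<B\le A}\bigl\{f'(A)(A-B)+Bf'(B)\bigr\}\in(0,\infty],\\
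q_k(f)&=\inf\bigl\{B/A:\ 0<B\le A,\ \ \psi(A,B)\le k\kappa\bigr\}.
\end{align*}
Following~\cite{SGGKM}, put $g(y)=yf'(y)$. Let $g_{\min}$ and $g_{\max}$ be its infimum and supremum on $(0,\infty)$, and let $\delta=g_{\min}/g_{\max}$, with $\delta=0$ if $g_{\max}=\infty$.

The expression defining $\kappa$ equals $g(A)(1-B/A)+g(B)$. Letting $B\to0$ for the lower bound, we get
\begin{equation}\label{eq:kappa}
g_{\max}+g_{\min}\le\kappa\le2g_{\max}.
\end{equation}
For $r>1$ we have $\psi(rB,B)=(1-1/r)\bigl(rg(B)-g(rB)\bigr)$. Choosing $g(B)$ near $g_{\min}$ for the upper bound, we get
\begin{equation}\label{eq:psi}
\Bigl(1-\frac1r\Bigr)(rg_{\min}-g_{\max})\le\inf_{B>0}\psi(rB,B)\le g_{\min}\frac{(r-1)^2}{r}.
\end{equation}
If $\delta=0$, then $\kappa=\infty$ or $g_{\min}=0$, and in either case $q_k(f)=0$.

\begin{theorem}\label{thm:welf}
However it breaks ties, the welfarist rule $f$ is $q$-\nne{} for $k$ agents if and only if $q\le q_k(f)$.
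\end{theorem}
\begin{proof}
We first prove the guarantee. We may assume $q_k(f)>0$. Then $g_{\min}>0$, so $f(0)=-\infty$ and Eq~(\ref{eq:grad}) applies. Discard the agents who are null before the change, and set $g(0)=0$ to cover agents of $S$ who become null. Using the same two allocations as for Eq~(\ref{eq:two}), we obtain
\[
\sum_jf'(A_j)(B_j-A_j)\le0\qquad\text{and}\qquad\sum_{j\notin S}f'(B_j)(A_j-B_j)\le\sum_{i\in S}g(B_i).
\]
Adding these gives
\[
\sum_{j\notin S}\psi(A_j,B_j)\le\sum_{i\in S}\bigl(f'(A_i)(A_i-B_i)+g(B_i)\bigr).
\]
Each term on the right is at most $\kappa$. This holds by definition if $0<B_i\le A_i$, and otherwise the term is at most $g_{\max}$. Since $\psi\ge0$, we get $\psi(A_\ell,B_\ell)\le k\kappa$, and so $B_\ell/A_\ell\ge q_k(f)$, for every $\ell\notin S$.

\paragraph{Tightness.} Let $q>q_k(f)$, and scale $f$ so that $f'(1)=1$. There are $0<B<A$ with $B/A<q$ and $\psi(A,B)\le k\kappa$. Decreasing $A$ slightly makes the last inequality strict. So there are $0<B'\le A'$ with
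\[
\psi(A,B)<k\bigl(f'(A')(A'-B')+B'f'(B')\bigr).
\]
For small $\eta>0$, the costs
\[
w_A=f'(A)-\eta,\qquad w_B=f'(B)+\eta,\qquad\pi_A=f'(A')-2\eta,\qquad\pi_B=f'(B')-\eta
\]
therefore satisfy Eq~(\ref{eq:adm}) and define a gadget. Form a market with this one gadget, $N$ traders of price $1$, and $Z=N$. Since $f'$ is continuous, we can take $N$ so large that $w_Bf'(1+\Gamma/N)>f'(B)$.

Consider any optimum, with the gadget on or off. By Eq~(\ref{eq:income}), the richest trader has value at least $1$, and the poorest has value at most $1+\Gamma/N$. If an agent with value below $Y$ could be raised at a cost $c<f'(Y)$, then charging the richest trader would increase the objective at rate at least $f'(Y)-c>0$. If the victim had value above $B$ and could be lowered with refund $w_B$, then paying the poorest trader would increase the objective at rate at least $w_Bf'(1+\Gamma/N)-f'(B)>0$. Thus none of the alternatives in Lemma~\ref{lem:moves} can occur. The victim has value at least $A$ when the gadget is off, and at most $B<qA$ when it is on.
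\end{proof}

\begin{corollary}\label{cor:delta}
A welfarist rule has $q_k(f)>0$ if and only if $\delta>0$. In that case:
\begin{enumerate}
\item[(a)] $\displaystyle\frac{\delta}{2k+1+\delta}\le q_k(f)\le\varphi\Bigl(k\,\frac{1+\delta}{2\delta}\Bigr)$.
\item[(b)] If $g$ is non-increasing, then $q_k(f)=\varphi(k/\delta)$.
\item[(c)] $q_k(f)=\varphi(k)$ if and only if $f(y)=c\ln y+c'$ for constants $c>0$ and $c'$.
\end{enumerate}
\end{corollary}
\begin{proof}
We saw that $\delta=0$ implies $q_k(f)=0$, so let $\delta>0$.

(a) Suppose $r>1$ and $\psi(rB,B)\le k\kappa$. Eqs~(\ref{eq:kappa}) and~(\ref{eq:psi}) give $(r-1)(\delta r-1)\le2kr$, and hence $\delta r<2k+1+\delta$. Conversely, suppose $(r-1)^2/r<k(1+\delta)/\delta$. The same equations show that $\psi(rB,B)<k\kappa$ for some $B$. The upper bound now follows from Eq~(\ref{eq:phi}).

(b) Letting $A\to0$ and $B/A\to0$ shows that $\kappa=2g_{\max}$. Also $rg(B)-g(rB)\ge(r-1)g_{\min}$, so the upper bound in Eq~(\ref{eq:psi}) is an equality. The critical ratio $r$ thus satisfies $(r-1)^2/r=2k/\delta$.

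(c) If $\delta<1$, then (a) gives $q_k(f)<\varphi(k)$. If $\delta=1$, then $g$ is constant, so $f$ has the stated form and (b) applies.
\end{proof}

The necessity of $\delta>0$ is due to~\cite[Theorem 1]{SGGKM}. The lower bound in (a) is proved in~\cite[Corollary 3]{SGGKM} under the additional hypothesis that $g$ is non-increasing, and part (b) gives the exact value under that hypothesis. For example, they show that $f(y)=2\ln y-\ln(1+y)$, which has $\delta=\frac12$, is $\frac17$-\nne{} for one agent. Its exact guarantee is $\varphi(2)=3-2\sqrt2\approx0.172$.

\section{Conclusion}
Among all rules that are Pareto-optimal and obey the Pigou-Dalton principle, Nash Welfare gives the best possible protection against the diversity constraints of others. The loss that it permits is the unavoidable cost of these two axioms.

We leave two questions open. First, the market in Theorem~\ref{thm:lb} grows as $q$ approaches $\varphi(k)$, and we do not know whether the bound of Theorem~\ref{thm:nw} is optimal among all such rules for each fixed $n$.

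Second, we do not know the best guarantee under (PO) alone. It is at least $\varphi(k)$, and the following example shows that it is at most $\frac1{k+1}$. Each of $k+1$ agents has value $1$ for a unit item of her own, and her constraint is that she receive an equal amount of a common unit item that nobody values. When all agents are constrained, some agent $\ell$ has value at most $\frac1{k+1}$. When only $\ell$ is constrained, (PO) gives her value $1$. Since $1/\varphi(k)<2k+2$, giving up the Pigou-Dalton principle can gain less than a factor of $2$. It would be interesting to know whether it gains anything.

\begin{thebibliography}{99}
\bibitem{ACGH} R.~Abebe, R.~Cole, V.~Gkatzelis, and J.~D. Hartline. A truthful cardinal mechanism for one-sided matching. In {\em SODA}, 2020. arXiv:1903.07797.
\bibitem{ALV} H.~Aziz, P.~Lederer, and J.~Vollen. Approximate strategyproofness in approval-based budget division. arXiv:2605.11736, 2026.
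\bibitem{BTWY} X.~Bei, B.~Tao, J.~Wu, and M.~Yang. The incentive guarantees behind Nash welfare in divisible resources allocation. {\em Artificial Intelligence}, 2025. arXiv:2308.08903.
\bibitem{CDTZZ} N.~Chen, X.~Deng, B.~Tang, H.~R. Zhang, and J.~Zhang. Incentive ratio: A game theoretical analysis of market equilibria. {\em Information and Computation}, 285, 2022.
\bibitem{CGG} R.~Cole, V.~Gkatzelis, and G.~Goel. Mechanism design for fair division: Allocating divisible items without payments. In {\em EC}, 2013.
\bibitem{EG} E.~Eisenberg and D.~Gale. Consensus of subjective probabilities: The pari-mutuel method. {\em Annals of Mathematical Statistics}, 30(1):165--168, 1959.
\bibitem{HTYZ} H.~Huang, B.~Tao, M.~Yang, and S.~Zhou. Incentive analysis of collusion in fair division. arXiv:2510.01689, 2025.
\bibitem{Moulin} H.~Moulin. {\em Fair Division and Collective Welfare}. MIT Press, 2003.
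\bibitem{Nash} J.~F. Nash. The bargaining problem. {\em Econometrica}, 18(2):155--162, 1950.
\bibitem{SS} E.~Segal-Halevi and B.~Sziklai. Monotonicity and competitive equilibrium in cake-cutting. {\em Economic Theory}, 68, 2019. arXiv:1510.05229.
\bibitem{SGGKM} Z.~Shen, L.~Gelauff, A.~Goel, A.~Korolova, and K.~Munagala. Robust allocations with diversity constraints. In {\em NeurIPS}, 2021. arXiv:2109.15015.
\bibitem{TL} W.~Thomson and T.~Lensberg. {\em Axiomatic Theory of Bargaining with a Variable Number of Agents}. Cambridge University Press, 1989.
\end{thebibliography}

\end{document}
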